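\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.25cm,right=3.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HCe}{\mathcal{HC}_{\mathrm{ext}}}
\newcommand{\HHe}{\mathrm{HH}_{\mathrm{ext}}}
\newcommand{\PerfII}{\mathrm{Perf}^{\mathrm{II}}}
\newcommand{\DII}{\mathrm{D}^{\mathrm{II}}}
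\newcommand{\DIIdg}{\mathrm{D}^{\mathrm{II}}_{\mathrm{dg}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\holim}{holim}

\title[Braces and Kodaira--Spencer completion]{Hochschild cohomology of the second kind:\\ braces and Kodaira--Spencer completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a curved algebra over an arbitrary field, graded by $\Z$ or $\Z/2$. We put brace operations on the Hochschild complex built from the extended bar construction of $A$, and construct a strict $B_\infty$-morphism from it to the Hochschild complex of the dg category of twisted $A$-modules. We prove that this morphism is a derived completion at the Kodaira--Spencer classes of the ground field and, in the $\Z/2$-graded case, of the periodicity element.

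In the $\Z$-graded case the morphism is therefore a quasi-isomorphism if the field is perfect or if $A$ is bounded on one side. Over every imperfect field there is a counterexample. In the $\Z/2$-graded case we obtain a product formula over all scalar shifts of the curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hochschild complex $\HC(\cA)$ of a dg category carries a cup product and brace operations, which make it a $B_\infty$-algebra. This structure governs deformations, and the classical invariance theorems respect it. It is preserved by Morita equivalence \cite{LV} and by conilpotent Koszul duality \cite{Ke}.

For a curved algebra $A$ the dg category of interest is $\Tw A$, the category of finitely generated twisted modules. Matrix factorizations, $\infty$-local systems and coherent sheaves on complex manifolds arise in this way. The classical Hochschild complex of $A$ does not compute $\HC(\Tw A)$ in general. Its direct sum version does, under hypotheses of smoothness type \cite{PP}.

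Guan, Holstein, Lazarev and Rasmussen \cite{GHLR} treat arbitrary curved algebras. They work over a perfect field, of characteristic different from $2$ if the grading is by $\Z/2$. They define a complex $\HC^{\mathrm{II}}(A)$ as a derived functor, and their main theorem \cite[Theorem 4.7]{GHLR} gives quasi-isomorphisms of dg algebras
\begin{equation}\label{eq:ghlr}
\HC^{\mathrm{II}}(A)\simeq \HC(\PerfII A)\simeq\HC(\DIIdg A).
\end{equation}
Here $\PerfII A$ is the idempotent completion of $\Tw A$, and $\DIIdg A$ is the twisted derived category that it generates. The theorem is made effective by \cite[Corollary 4.4]{GHLR}, which computes $\HC^{\mathrm{II}}(A)$ by the complex
\[
\HCe(A)=\Hom(C,A)^\tau .
\]
In this formula $C$ is the extended (nonconilpotent) bar coalgebra of $A$ and $\tau$ is its twisting cochain. We call $\HCe(A)$ the \emph{extended Hochschild complex}. The only $B_\infty$-structure considered in \cite{GHLR} is the one that \eqref{eq:ghlr} imports from the category.

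In this paper we determine the relation between $\HCe(A)$ and the complexes in \eqref{eq:ghlr} over every field, by an explicit map that preserves all the $B_\infty$-operations. The answer involves classes $\kappa_i\in\HHe^2(A)$, obtained by differentiating the structure constants of $A$. There is one for each element of a $p$-basis of the ground field $k$. In the $\Z/2$-graded case there is one more, $\kappa_u$, for the periodicity element $u$. We write $\Lambda$ for derived completion at these classes.

\begin{mainthm}\label{thm:A}
Let $A$ be a curved algebra over any field $k$, graded by $\Z$ or $\Z/2$.
\begin{enumerate}
\item The dg algebra $\HCe(A)$ has natural brace operations, and there are strict morphisms of $B_\infty$-algebras
\[
\HCe(A)\xrightarrow{\ \rho\ }\HC(\Tw A)\xleftarrow{\ \sim\ }\HC(\PerfII A)\xleftarrow{\ \sim\ }\HC(\DIIdg A).
\]
\item As a map of $\HCe(A)$-modules, $\rho$ is the continuous derived completion
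\[
\HCe(A)\simeq\holim_D\Hom(D,A)^\tau\longrightarrow\holim_D\Lambda\Hom(D,A)^\tau,
\]
where $D$ runs over the finite-dimensional curved subcoalgebras of $C$.
\item If all but finitely many $\kappa_i$ are nilpotent, then $\rho$ is the derived completion $\HCe(A)\to\Lambda\HCe(A)$. In that case $\rho$ is a quasi-isomorphism if and only if $\HCe(A)$ is complete.
\end{enumerate}
\end{mainthm}

The hypothesis in (3) holds if $\operatorname{char}k=0$, if $[k:k^p]<\infty$, or if $A$ is defined over a finitely generated subfield of $k$. We do not know whether the criterion in (3) holds without it. In Section \ref{sect:examples} we deduce the following.

\begin{mainthm}\label{thm:B}
\leavevmode
\begin{enumerate}
\item Let $A$ be $\Z$-graded. If $k$ is perfect, or if $A$ is bounded above or bounded below, then $\rho$ is a quasi-isomorphism of $B_\infty$-algebras.
\item Let $A=(A,d,h)$ be $\Z/2$-graded, with $k$ perfect of characteristic different from $2$. Then $\rho$ is surjective on cohomology. If $k$ is algebraically closed, there is a strict quasi-isomorphism of $B_\infty$-algebras
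\[
\HCe(A)\xrightarrow{\ \sim\ }\prod_{c\in k}\HC\bigl(\Tw(A,d,h-c)\bigr).
\]
\item Let $k$ be imperfect, with either grading, or let $k$ have characteristic $2$, with grading by $\Z/2$. Then there is a curved algebra $A$ such that $\HHe(A)$ has countable dimension and $\HH(\Tw A)$ has uncountable dimension.
\end{enumerate}
\end{mainthm}

Part (1) lifts the $\Z$-graded theorem of \cite{GHLR} to the $B_\infty$-level. It also removes the hypothesis on the field for all algebras bounded on one side, such as cochain algebras. Part (3) shows that the hypothesis cannot be removed altogether. Part (2) shows that in the $\Z/2$-graded case \cite[Corollary 4.4]{GHLR} needs a correction; see Example \ref{ex:point}. The statement \eqref{eq:ghlr} about the derived functor is not affected.

The main step is a form of bimodule Koszul duality valid over any field, Theorem \ref{thm:torsion}. It identifies the twisted derived category of $A$-bimodules with the part of the coderived category of $C$-bicomodules on which the Kodaira--Spencer operators are locally nilpotent.

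\subsection*{Earlier work}
The map $\rho$ is a nonconilpotent version of Lowen's $B_\infty$-section for locally nilpotent twisted complexes \cite{Lo}. To make sense of it we regard cochains as functions of a matrix variable, as in free noncommutative function theory \cite{KV}. The sum over critical values for matrix factorizations in \cite[\S4.10]{PP} is the model for Theorem \ref{thm:B}(2). Support conditions for products of matrix factorizations appear in \cite{Pr}. Walker \cite{Wa} expresses Hochschild homology for essentially smooth commutative curved algebras by local cohomology, and gives examples over imperfect fields. Our Theorem \ref{thm:torsion} follows the pattern of support theory for complete intersections \cite{AB,BIK}, and its proof uses constructions of Eisenbud and Shamash \cite{Ei,Sh}. The analysis of radicals in Proposition \ref{prop:gen} adapts \cite{Or,BL}.

\section{Background}

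\subsection{Notation and conventions}
Let $k$ be a field of characteristic $p\geq0$. To treat both gradings at once we work with $\Z$-graded modules over $\kk$. Here either $\kk=k$, or $\kk=k[u^{\pm1}]$ with $|u|=2$. The second, \emph{periodic}, case is the $\Z/2$-graded one. Tensor products, Homs and finite-dimensionality refer to $\kk$, and the Koszul sign rule is in force. A \emph{graded field} is a graded-commutative ring whose nonzero homogeneous elements are invertible. It is concentrated in even degrees unless $p=2$.

We fix a nonzero curved algebra $(A,d,h)$, so that $d^2=[h,-]$ and $dh=0$. The square of the differential is $m\mapsto hm$ on left modules and $m\mapsto -mh$ on right modules. For a graded algebra $R$ and $x\in(R\otimes A)^1$ put
\[
\mu(x)=h+dx+x^2,\qquad d_x=d+[x,-].
\]
The Bianchi identity says that $d_x\mu(x)=0$.

A \emph{twisted module} is a curved module that is free as a graded module. The objects of $\Tw A$ are the right modules $(V\otimes A,d+q)$ with $V$ finite-dimensional, $q\in(\End V\otimes A)^1$ and $\mu(q)=0$. Up to quasi-equivalence, $\PerfII A$ and $\DIIdg A$ consist of the twisted modules in the thick, respectively localizing, subcategory generated by $\Tw A$ in the homotopy category. The objects of $\Tw A$ are compact generators of the latter. Hence the restriction maps
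\begin{equation}\label{eq:restr}
\HC(\DIIdg A)\to\HC(\PerfII A)\to\HC(\Tw A)
\end{equation}
are quasi-isomorphisms \cite[\S4.4]{LV}, \cite[Corollary 8.2]{To}, where the first complex is formed in a larger universe. They are \emph{strict} $B_\infty$-morphisms: they commute with the differential, the product and all braces.

\subsection{The extended bar construction}
Put $\bar A=A/\kk$, and let $C$ be the cofree graded coalgebra on $\bar A[1]$, with no conilpotence condition. Its dual $C^*$ is the extended bar construction of \cite{GL}. A linear splitting of $A\to\bar A$ gives $\tau\in\Hom(C,A)^1$. There is a unique structure of curved coalgebra on $C$ for which $\tau$ is a Maurer--Cartan element of the convolution algebra. For any curved coalgebra $E$, a Maurer--Cartan element $\sigma\in\Hom(E,A)$ is pulled back from $\tau$ along a unique curved morphism $E\to C$ \cite[\S4]{GL}. This morphism becomes strict after twisting $E$ by the scalar part of $\sigma$.

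For a curved $C$-bicomodule $N$ and a curved $A$-bimodule $M$, let $\Hom(N,M)^\tau$ be the complex $\Hom(N,M)$ with $[\tau,-]$ added to its differential. We put
\[
\HCe(A)=\Hom(C,A)^\tau,\qquad \bH(N)=\Hom(N,A)^\tau .
\]
Convolution makes $\HCe(A)$ a dg algebra and $\bH(N)$ a right dg module over it.

Let $\cD$ be the coderived category of curved $C$-bicomodules. We use two results of Positselski \cite[\S4.4, \S5.5]{Po}. First, morphisms in $\cD$ to a graded-injective bicomodule are homotopy classes of maps. Second, the finite-dimensional bicomodules are compact generators of $\cD$. The functor $\bH$ is exact and takes sums to products, so it descends to $\cD$.

\subsection{Derived completion}\label{sect:completion}
Let $\cH$ be a dg algebra with graded-commutative cohomology, and let $(z_i)$ be a family of even cohomology classes. Write $\cH[z_i^{-1}]$ for the mapping telescope of multiplication by $z_i$. A dg $\cH$-module $M$ is \emph{complete} if $\RHom_\cH(\cH[z_i^{-1}],M)=0$ for all $i$. Equivalently, $\lim$ and $\lim^1$ vanish for each tower $\cdots\xrightarrow{z_i}H(M)\xrightarrow{z_i}H(M)$. Complete modules are closed under shifts, cones and products. The \emph{derived completion} $M\to\Lambda M$ is the universal map to a complete module, cf.\ \cite{DG}. For a single class it is $M\to\holim_n M/z^n$.

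The modules on whose cohomology $z_i$ is invertible form a localizing subcategory, in which $\cH[z_i^{-1}]$ is a compact generator. So they have no nonzero maps to complete modules. Thus $M\to M'$ is a derived completion whenever $M'$ is complete and the fibre is a finite extension of such modules, for varying $i$.

\section{Koszul duality}

\subsection{Bicomodules as twisted bimodules}
Let $\cK$ be the homotopy category of twisted $A$-bimodules of arbitrary rank. For a bicomodule $N$ let $GN=A\otimes N\otimes A$, with the twisted differential for which
\[
\Hom_{A\text{-}A}(GN,M)=\Hom(N,M)^\tau .
\]
The counit of $C$ gives an augmentation $GC\to A$.

\begin{prop}\label{prop:G}
The functor $G$ induces a fully faithful, sum-preserving functor $\cD\to\cK$. The augmentation induces isomorphisms $\Hom^*_\cD(N,C)\cong H(\bH(N))$.
\end{prop}

\begin{proof}
The functor $G$ preserves sums and takes short exact sequences to graded-split ones, so it descends to $\cD$. On curved bimodules it has the right adjoint $M\mapsto C\otimes M\otimes C$, with twisted differential, whose values are graded-injective. Put $W=C\otimes A\otimes C$. It suffices to show that $C\to W$ and the unit $N\to W\,\square_C\,N\,\square_C\,W$ are invertible in $\cD$.

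Since $C$ is cofree, the sequence
\[
0\to C\to C\otimes C\to C\otimes\bar A[1]\otimes C\to0
\]
is exact \cite[Proposition 2.4]{GL}. Hence $C\to W$ is injective, and the differential of $W/C$ maps the graded sub-bicomodule $(C\otimes1\otimes C)/C$ isomorphically onto the quotient by it. The inverse defines an endomorphism $s$ of $W/C$ such that $[d,s]$ is the identity on this subobject and on the quotient. So $[d,s]$ is invertible and $W/C$ is contractible.

The map $C\to W$ splits as a map of graded left comodules, and also as a map of graded right comodules. Its cotensor product with any bicomodule, on either side, is therefore injective with contractible cokernel. The unit is a composite of two such maps.
\end{proof}

From now on we regard $\cD$ as a subcategory of $\cK$.

\subsection{Generators}
Let $(a_i)_{i\in I}$ consist of a $p$-basis of $k$, which is empty if $k$ is perfect, together with $a_u=u$ in the periodic case. Let $\partial_i$ be the degree zero derivation of $\kk$ with $\partial_ia_j=\delta_{ij}a_i$, where $\partial_u$ is taken to be $k$-linear. Call a graded field \emph{standard} if it has the form
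\begin{equation}\label{eq:standard}
L=l\otimes_k\bigotimes_{i\in S}\kk[x_i]/(x_i^{n_i}-a_i).
\end{equation}
Here $l/k$ is finite separable, $S\subset I$ is finite, and each $n_i>1$ is a power of $p$. We allow $u\in S$ only if $p=2$, and then $n_u=2$ and $|x_u|=1$.

Every finite extension $L$ of graded fields of $\kk$ embeds in a standard one. Indeed, a finite extension of $k$ lies in the compositum of a separable extension and finitely many $p$-power roots of the $p$-basis. This deals with the even part of $L$. If $L$ has a nonzero odd part, then $p=2$ and $L$ is generated over its even part by an element $v$ with $v^2=\lambda u$, $\lambda\in L^0$. We then send $v$ to $\sqrt\lambda\,x_u$.

\begin{defn}
Let $L$ be a finite graded field extension of $\kk$ and let $c\in L^2$. An \emph{$(L,c)$-product} is an $A$-bimodule $X\otimes_LY$, where $X$ and $Y$ are finitely generated left and right twisted modules over $(L\otimes A,d,h-c)$. We let $\cT$ be the localizing subcategory generated by the $(\kk,0)$-products.
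\end{defn}

Write $X=A\otimes V$ and $Y=W\otimes A$ with $V,W$ vector spaces over $L$. The twisting matrices, taken modulo scalars, define commuting coactions of $C$ on $V\otimes_LW$. Their scalar parts define a differential. This gives a curved bicomodule with $G(V\otimes_LW)=X\otimes_LY$. So $(L,c)$-products are compact objects of $\cD$.

The inclusion $\cT\subset\cD$ thus has a right adjoint $\Gamma$ that preserves sums \cite{Ne}. The twisted derived category of bimodules $\DII(A,A)$ of \cite{GHLR} inverts the maps that are quasi-isomorphisms on Homs from $(\kk,0)$-products. It is therefore equivalent to $\cT$, and by Proposition \ref{prop:G} the diagonal bimodule corresponds to $\Gamma C$.

\begin{prop}\label{prop:gen}
The category $\cD$ is generated by the $(L,c)$-products with $L$ standard. One may take $c=0$ unless $\kk$ is periodic and $p\neq2$.
\end{prop}

\begin{proof}
Let $N$ be a simple finite-dimensional curved bicomodule. It suffices to show that $GN$ is contractible or is a direct summand of a product as in the statement. Let $R\subset\End N$ be the curved algebra of operators defined by the left coaction, with $d_R=[d_N,-]$. Let $L$ be its graded centre. For homogeneous $z\in L$, the operator $d_Rz$ is a null-homotopic endomorphism of $N$. By Schur's lemma it is zero or invertible, and in the second case $N$ is contractible. So we may assume $d_RL=0$.

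\emph{The graded algebra $R$ is simple.} Let $J$ be its graded radical. The set $J_-=\{r\in J:d_Rr\in J\}$ is a nilpotent ideal stable under $d_R$. Hence $J_-N$ is a proper subobject of $N$, and so $J_-=0$. Thus $d_R$ induces an injective bimodule map $J\to R/J$ of degree one. Its image is generated by a central idempotent $e$. The preimage of $e$ lies in $L$, so $e=0$ and $J=0$. The central idempotents of $R$ are closed and $N$ is simple, so $R$ is simple.

It follows that $L$ is a graded field. The density theorem, applied to the simple bimodule $R$, gives $R\otimes_LR^\op\cong\End_L(R)$. So $R$ is separable over $L$, and the $L$-linear derivation $d_R$ is inner, say $d_R=[r,-]$. The element $c=h_R-r^2$ lies in $L^2$.

\emph{Reduction to $L$.} We have $GN=X\otimes_RY$, where $X=A\otimes R$ is a curved $(A,R)$-bimodule and $Y=N\otimes A$ is a curved $(R,A)$-bimodule, both twisted by $\tau$. Replace their differentials by
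\[
x\mapsto d_Xx+(-1)^{|x|}xr,\qquad y\mapsto d_Yy-ry .
\]
This does not change $X\otimes_RY$. The new differentials are $R$-linear, and they make $X$ and $Y$ twisted modules over $(L\otimes A,d,h-c)$. A separability idempotent now exhibits $GN$ as a direct summand of $X\otimes_LY$.

\emph{Enlarging $L$.} For a finite extension $L\subset\tilde L$, the bimodule $X\otimes_LY$ is a direct summand of the $(\tilde L,c)$-product $X\otimes_L\tilde L\otimes_LY$. So we may take $L$ standard. If $\kk=k$, then $L^2=0$. If $\kk$ is periodic and $p=2$, we can arrange that $c=v^2$ with $v\in L^1$. Adding $v$ to both differentials then replaces $c$ by $0$ and leaves $X\otimes_LY$ unchanged.
\end{proof}

\subsection{Kodaira--Spencer operators}
Fix $\partial=\partial_i$. Choose an additive map $\nabla\colon A\to A$ of degree zero with $\nabla1=0$ and $\nabla(\lambda a)=\partial(\lambda)a+\lambda\nabla a$ for $\lambda\in\kk$. For example, differentiate coordinates in a homogeneous basis containing $1$. Put
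\[
h'=\nabla h,\qquad d'=\nabla d-d\nabla,\qquad m'(a,b)=\nabla(ab)-\nabla(a)b-a\nabla(b).
\]
The maps $d'$ and $m'$ are $\kk$-linear in each argument and vanish when an argument is $1$. Adding $\epsilon h'$, $\epsilon d'$ and $\epsilon m'$ to the structure of $A$ gives a curved algebra $A_\epsilon$ over $\kk[\epsilon]/(\epsilon^2)$. Indeed, $a\mapsto a+\epsilon\nabla a$ identifies it with the base change of $A$ along $\lambda\mapsto\lambda+\epsilon\partial\lambda$. For $x\in(R\otimes A)^1$ set
\[
\kappa(x)=h'+d'x+m'(x,x).
\]
If $\partial$ is extended to a derivation of $R$, then $\nabla$ extends to $R\otimes A$ by the Leibniz rule, and
\begin{equation}\label{eq:leibniz}
\nabla(\mu(x))=\kappa(x)+d_x(\nabla x).
\end{equation}

Let $Z$ be a twisted bimodule, viewed as a twisted module over $A^\op\otimes A$ with twisting matrix $q$. Over $A^\op\otimes A_\epsilon$ the same matrix satisfies $\mu(q)=\epsilon\chi_Z$. By the Bianchi identity $\chi_Z$ is a closed endomorphism of $Z$ of degree two. If $\phi\colon Z\to Z'$ is closed, its differential over $A^\op\otimes A_\epsilon$ has the form $\epsilon\psi$. Applying the differential again gives $\chi_{Z'}\phi-\phi\chi_Z=d\psi$. We obtain operators $\chi_i$, $i\in I$, that commute with all morphisms of $\cK$ of all degrees. This is an instance of the characteristic morphism of \cite{Lo}.

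Because $d'$ and $m'$ vanish on $1$, the operator $\chi_{GN}$ is $\kappa$ evaluated on the part of $q$ that comes from the right coaction. Consequently
\begin{equation}\label{eq:action}
\chi_i\text{ acts on }\bH(N)\text{ as right multiplication by }\kappa_i:=\kappa(\tau)\in\HCe(A)^2 .
\end{equation}
Taking $N=C$ shows that $\kappa_i$ is a cocycle. Its class is the $i$-th \emph{Kodaira--Spencer class} of $A$.

\begin{lem}\label{lem:key}
Let $Z=X\otimes_LY$ be an $(L,c)$-product, with $L$ as in \eqref{eq:standard}.
\begin{enumerate}
\item If $i\notin S$, extend $\partial_i$ to $L$ by $\partial_ix_j=0$. Then $\chi_i$ is homotopic on $Z$ to multiplication by $\partial_ic$.
\item Let $i\in S$ and $c=0$, and let $L'\subset L$ be obtained by omitting $x_i$. Then the cone of $\chi_i$ on $Z$ lies in the triangulated subcategory generated by $X\otimes_{L'}Y$.
\end{enumerate}
\end{lem}

\begin{proof}
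Write $Y=(W\otimes A,d+q)$ with $q\in\End_L(W)\otimes A$, so that $\mu(q)=c$ and $\chi_Z=1\otimes\kappa(q)$. For (1), let $\partial_i$ act entrywise on $\End_L(W)$. Then \eqref{eq:leibniz} reads $\partial_ic=\kappa(q)+d_q(\nabla q)$.

For (2), put $T=L'[x]$ and $f=x^{n_i}-a_i$, so that $L=T/f$. Extend $\partial_i$ from $L'$ to $T$ by $\partial_ix=0$, so that $\partial_if=-a_i$. Lift $W$ to a free graded $T$-module $\tilde W$, and lift $q$ to $\tilde q\in\End_T(\tilde W)\otimes A$. Then $\mu(\tilde q)=f\eta$ for a unique $\eta$, and $d_{\tilde q}\eta=0$ by the Bianchi identity. Equation \eqref{eq:leibniz} gives
\[
-a_i\eta+f\nabla\eta=\kappa(\tilde q)+d_{\tilde q}(\nabla\tilde q).
\]
Reducing modulo $f$, we see that $\kappa(q)$ is $L$-linearly homotopic to $-a_i\eta$ on $Y$.

Put $\delta=d+\tilde q$. Let $\tilde Y$ be the sum of $\tilde W\otimes A$ and a suitably shifted second copy, with differential
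\[
\begin{pmatrix}\delta&f\\-\eta&-\delta\end{pmatrix}.
\]
This is a twisted module over $T\otimes A$, and $\tilde Y/f\tilde Y$ is a shift of the cone of $\eta$ on $Y$. As $a_i$ is invertible, the cone of $\chi_i$ on $Z$ is a shift of $X\otimes_T\tilde Y$. Since $\tilde Y$ is free over $T$, there is an exact sequence (with a shift in the first term if $|x|=1$)
\[
0\to X\otimes_{L'}\tilde Y\xrightarrow{\ x\otimes1-1\otimes x\ }X\otimes_{L'}\tilde Y\to X\otimes_T\tilde Y\to0 .
\]
Its terms are graded-free bimodules, so it gives a triangle in $\cK$.

Finally, $(y_0,y_1)\mapsto y_0\bmod f$ is a closed surjection $\tilde Y\to Y$. It splits as a map of graded $L'\otimes A$-modules, and its kernel is contracted by $(fy_0,y_1)\mapsto(0,y_0)$. So $\tilde Y$ is homotopy equivalent to $Y$ over $L'\otimes A$, and $X\otimes_{L'}\tilde Y\simeq X\otimes_{L'}Y$.
\end{proof}

\begin{cor}\label{cor:almost}
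On a compact object of $\cD$, all but finitely many $\chi_i$ are nilpotent.
\end{cor}

\begin{proof}
The objects with this property form a thick subcategory. It contains the generators of Proposition \ref{prop:gen} by Lemma \ref{lem:key}(1). Indeed, the $p$-basis of $k$ is also a $p$-basis of $l$, so $\partial_ic=0$ for all but finitely many $i$.
\end{proof}

\subsection{The twisted derived category of bimodules}
Call $Z\in\cD$ \emph{$\chi_i$-torsion} if $\chi_i$ is locally nilpotent on $\Hom^*(U,Z)$ for every compact $U\in\cD$. These objects form a localizing subcategory.

\begin{thm}\label{thm:torsion}
An object of $\cD$ lies in $\cT$ if and only if it is $\chi_i$-torsion for all $i\in I$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:key}(1) each $\chi_i$ vanishes on $(\kk,0)$-products. So the objects of $\cT$ are torsion for all $i$.

Conversely, let $Z$ be torsion for all $i$, and let $Z'$ be the cone of $\Gamma Z\to Z$. Then $Z'$ is torsion for all $i$ and receives no nonzero maps from $\cT$. We must show that $\Hom^*(U,Z')=0$ for each generator $U=X\otimes_LY$ of Proposition \ref{prop:gen}. For this it is enough that some $\chi_i$ act invertibly on $\Hom^*(U,Z')$.

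If $c\neq0$, then $\kk$ is periodic and $p\ne2$. By Lemma \ref{lem:key}(1), $\chi_u$ acts on $U$ as the unit $\partial_uc=c$, and we are done.

If $c=0$, we use induction on $|S|$. For $S=\emptyset$ the field $L$ is separable over $\kk$. So $U$ is a direct summand of $X\otimes Y$ and lies in $\cT$. Otherwise choose $i\in S$. By induction $\Hom^*(X\otimes_{L'}Y,Z')=0$. By Lemma \ref{lem:key}(2), $\chi_i$ is then invertible on $\Hom^*(U,Z')$.
\end{proof}

\section{Hochschild cohomology of the second kind}

\subsection{Brace operations}
A \emph{function} of degree $n$ on $A$ is a family of maps of sets
\[
f\colon(R\otimes A)^1\to(R\otimes A)^n
\]
that is natural in the finite-dimensional graded algebra $R$. Let $\cF$ be the graded space of functions. For example, $\mu$ and $\kappa$ are functions of degree two. We call $f$ \emph{normalized} if $f(x+r\otimes1)=f(x)$ for all $r\in R^1$.

Let $P$ be a finite-dimensional graded algebra with a nilpotent augmentation ideal $\bar P$. For $\gamma\in(\bar P\otimes\cF)^1$ define $f\circ\gamma\in P\otimes\cF$ by
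\begin{equation}\label{eq:circ}
(f\circ\gamma)(x)=f\bigl(1\otimes x+\gamma(x)\bigr),
\end{equation}
where on the right $f$ is evaluated over $P\otimes R$. This is natural in $P$. By the Yoneda lemma, applied to truncated tensor algebras, there are unique multilinear operations $f\{g_1,\dots,g_n\}$ on $\cF[1]$ such that
\[
f\circ\gamma=\sum_{n\geq0}f\{\underbrace{\gamma,\dots,\gamma}_n\}.
\]
Here the operations are extended over $P$ by the sign rule. For functions given by multilinear maps they are the usual braces. If $\gamma'$ is defined over a second algebra $P'$, then
\[
(f\circ\gamma)\circ\gamma'=f\circ(\gamma'+\gamma\circ\gamma')
\]
over $P\otimes P'$, since both sides send $x$ to $f(x+\gamma'(x)+\gamma(x+\gamma'(x)))$. For universal $\gamma$ and $\gamma'$ this identity is exactly the system of brace relations.

The Bianchi identity says that $\mu\{\mu\}=0$, and $\mu\{g_1,\dots,g_n\}=0$ for $n\geq3$. A brace algebra with such an element is a $B_\infty$-algebra, with differential $b=[\mu,-]$ and product $fg=\pm\mu\{f,g\}$ \cite{GV,GJ}. In our case
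\[
(fg)(x)=f(x)g(x),\qquad (bf)(x)=d_xf(x)-f'_x(\mu(x)),
\]
where the linear map $f'_x$ is defined by $f(x+\epsilon y)=f(x)+\epsilon f'_x(y)$, with $\epsilon^2=0$ and $|\epsilon|=1-|y|$.

\begin{prop}\label{prop:brace}
The normalized functions form a $B_\infty$-subalgebra of $\cF$. Evaluation at $\tau$ identifies it, as a dg algebra, with $\HCe(A)$.
\end{prop}

\begin{proof}
The set $(R\otimes A)^1/R^1$ is the set of continuous algebra maps $C^*\to R$. By the Yoneda lemma, $f\mapsto f(\tau)$ is an isomorphism from the graded algebra of normalized functions to $\Hom(C,A)$. Here $f(\tau)$ is the limit of the values of $f$ over the finite-dimensional curved quotients of $C^*$. By \eqref{eq:circ}, normalized functions are closed under braces.

Let $f$ be normalized, so that $f'_x$ kills $R\otimes1$. If $\theta$ is a derivation of $R$, naturality for $1+\epsilon\theta$ gives $f'_x(\theta x)=\theta f(x)$. As $\mu(x+r)=\mu(x)+[r,x]+r^2$, the case $\theta=[r,-]$ shows that $bf$ is normalized. As $\mu(\tau)=-d_{C^*}\tau-h_{C^*}$, the case $\theta=d_{C^*}$ gives $(bf)(\tau)=(d_{C^*}+d_\tau)f(\tau)$. This is the differential of $\HCe(A)$.
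\end{proof}

In particular $\HHe(A)$ is graded commutative, so Section \ref{sect:completion} applies to the classes $\kappa_i$.

\begin{rem}
Changing $\nabla$ by a linear map $\lambda$ changes $\kappa$ by $-b\lambda$. So the class of $\kappa_i$ does not depend on $\nabla$. In the periodic case with $p\neq2$, we may take $\nabla a=\frac12|a|a$ for $\partial_u$. This gives $\kappa_u(x)=h+\frac12dx$. For matrix factorizations, $\kappa_u$ is therefore the potential.
\end{rem}

\subsection{The comparison map}
The Hochschild complex of a small dg category $\cA$ has a similar description. Consider finite-dimensional graded algebras $R$ with a nilpotent ideal $J$ and a decomposition $1=\sum_Xe_X$ into orthogonal idempotents of degree zero, indexed by the objects of $\cA$ and almost all zero. Put
\[
\cA_R=\bigoplus_{X,Y}e_XRe_Y\otimes\cA(Y,X),
\]
and define $\cA_J\subset\cA_R$ in the same way. A Hochschild cochain $F=(F_n)$ gives a natural family of maps $\cA_J^1\to\cA_R$, namely $\phi\mapsto\sum_nF_n(\phi,\dots,\phi)$. By the Yoneda lemma, applied to truncated path algebras, every natural family arises from a unique cochain. The usual braces are again given by \eqref{eq:circ}, and the structure element is $\mu_\cA(\phi)=d_\cA\phi+\phi^2$.

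Now let $\cA=\Tw A$, with objects $X=(V_X\otimes A,d+q_X)$. Then $\cA_R=R'\otimes A$ with differential $d_q$, where
\[
R'=\bigoplus_{X,Y}e_XRe_Y\otimes\Hom(V_Y,V_X),\qquad q=\sum_Xe_X\otimes q_X .
\]
The algebra $R'$ is finite-dimensional, so we can make the following definition.

\begin{defn}
The map $\rho\colon\HCe(A)\to\HC(\Tw A)$ is given by $\rho(f)(\phi)=f(q+\phi)$.
\end{defn}

Concretely, form the block matrix with the $q_X$ on the diagonal and $\phi_1,\dots,\phi_n$ just above it, shifting the blocks so that it has degree one. Up to sign, $\rho(f)(\phi_1,\dots,\phi_n)$ is the upper right corner of the value of $f$ on this matrix.

\begin{prop}\label{prop:rho}
The map $\rho$ is a strict morphism of $B_\infty$-algebras.
\end{prop}

\begin{proof}
The formula for $\rho$ makes sense on all of $\cF$. Both $\rho(f\circ\gamma)$ and $\rho(f)\circ\rho(\gamma)$ send $\phi$ to $f(q+\phi+\gamma(q+\phi))$, so $\rho$ preserves braces. Since $\mu(q)=0$, we have $\mu(q+\phi)=d_q\phi+\phi^2$, that is, $\rho(\mu)=\mu_\cA$. Hence $\rho$ also preserves the differential and the product.
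\end{proof}

\begin{prop}\label{prop:cell}
As a map of $\HCe(A)$-modules, $\rho$ is obtained by applying $\bH$ to the counit $\Gamma C\to C$.
\end{prop}

\begin{proof}
Let $\mathrm B$ be the bar cocategory of $\cA=\Tw A$. Thus $\mathrm B(Y,X)$ is spanned by the words in $\cA[1]$ that are composable from $Y$ to $X$, including empty words. Form the dg coalgebra
\[
E=\bigoplus_{X,Y}V_X^*\otimes\mathrm B(Y,X)\otimes V_Y .
\]
Then $\Hom(E,A)=\prod_{X,Y}\Hom(\mathrm B(Y,X),\cA(Y,X))$ is the graded space of Hochschild cochains of $\cA$. Let $\sigma\in\Hom(E,A)^1$ be the sum of $q$ and the universal twisting cochain $\mathrm B\to\cA$. It is a Maurer--Cartan element, $\HC(\cA)=\Hom(E,A)^\sigma$, and $\rho(f)=f(\sigma)$. After twisting $E$ by the scalar part of $\sigma$, we obtain a strict morphism $E\to C$. It is a map of $C$-bicomodules, and $\bH$ takes it to $\rho$.

Write $X^\vee=\Hom_A(X,A)$. The bimodule $GE$ is the two-sided bar construction
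\[
GE=\bigoplus_{X,Y}X^\vee\otimes\mathrm B(Y,X)\otimes Y .
\]
Its filtration by word length is graded-split. The subquotients are sums of $(\kk,0)$-products tensored with complexes of $\kk$-modules. Hence $E\in\cT$.

Every $(\kk,0)$-product has the form $X_0^\vee\otimes Y_0$ with $X_0,Y_0\in\cA$. Applying $\Hom_{A\text{-}A}(X_0^\vee\otimes Y_0,-)$ to the composite $GE\to GC\to A$ gives the bar resolution
\[
\bigoplus_{X,Y}\cA(X,X_0)\otimes\mathrm B(Y,X)\otimes\cA(Y_0,Y)\longrightarrow\cA(Y_0,X_0),
\]
which is a quasi-isomorphism. By Proposition \ref{prop:G}, the map $E\to C$ induces isomorphisms on morphisms from all objects of $\cT$. So it is the counit $\Gamma C\to C$.
\end{proof}

\subsection{The completion theorem}

\begin{prop}\label{prop:complete}
Let $Z\in\cD$, and suppose that all but finitely many $\chi_i$ are nilpotent on $Z$. Then $\bH(Z)\to\bH(\Gamma Z)$ is the derived completion at the classes $\kappa_i$.
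\end{prop}

\begin{proof}
The objects $Z'$ for which $\bH(Z')$ is complete form a localizing subcategory. It contains the $(\kk,0)$-products by \eqref{eq:action}, because the $\chi_i$ vanish on them. Hence $\bH(\Gamma Z)$ is complete.

Let $\chi_1,\dots,\chi_n$ be the operators that are not nilpotent on $Z$. Put $Z_0=Z$ and choose triangles
\[
Z_j\to Z_{j-1}\to Z_{j-1}[\chi_j^{-1}]\to\qquad(1\leq j\leq n),
\]
where the third term is the mapping telescope. For compact $U$ we have
\[
\Hom^*(U,Z_{j-1}[\chi_j^{-1}])=\Hom^*(U,Z_{j-1})[\chi_j^{-1}].
\]
So $Z_j$ is $\chi_j$-torsion, and $\chi_j$ is invertible on the telescope. Also $Z_j$ lies in the localizing subcategory generated by $Z_{j-1}$, so it inherits the torsion properties of $Z_{j-1}$. Thus $Z_n$ is torsion for all $i$, and $Z_n\in\cT$ by Theorem \ref{thm:torsion}.

The telescopes receive no nonzero maps from $(\kk,0)$-products, since $\chi_j$ is zero on the source and invertible on the target. Therefore $Z_n\to Z$ is the counit $\Gamma Z\to Z$. The fibre of $\bH(Z)\to\bH(\Gamma Z)$ is then a finite extension of the modules $\bH(Z_{j-1}[\chi_j^{-1}])$. By \eqref{eq:action}, $\kappa_j$ is invertible on the cohomology of the $j$-th one. We conclude by Section \ref{sect:completion}.
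\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) follows from Propositions \ref{prop:brace} and \ref{prop:rho} together with \eqref{eq:restr}.

For (3), Proposition \ref{prop:G} and \eqref{eq:action} identify the action of $\chi_i$ on $\End^*_\cD(C)\cong\HHe(A)$ with multiplication by $\kappa_i$. So all but finitely many $\chi_i$ are nilpotent on $C$. Now apply Propositions \ref{prop:cell} and \ref{prop:complete}.

For (2), we use the dg enhancement of $\cD$ given by the dg quotient of bicomodules by coacyclic ones. The coalgebra $C$ is the filtered union of its finite-dimensional curved subcoalgebras $D$. It is also their homotopy colimit, because for finite-dimensional $N$ the complex $\Hom_{A\text{-}A}(GN,G(-))$ commutes with filtered unions. The functor $\Gamma$ preserves sums and cones, hence homotopy colimits. The functor $\bH$ takes homotopy colimits to homotopy limits. By Proposition \ref{prop:cell}, $\rho$ is therefore the homotopy limit of the maps $\bH(D)\to\bH(\Gamma D)$. Each of these is a derived completion, by Corollary \ref{cor:almost} and Proposition \ref{prop:complete}.
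\end{proof}

\section{Examples}\label{sect:examples}

\subsection{$\Z$-graded algebras}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
By Theorem \ref{thm:A}(2) it suffices to show that $\bH(D)=D^*\otimes A$ is complete for every finite-dimensional $D$. If $k$ is perfect, then $I$ is empty and there is nothing to check. If $A$ is bounded below, so is $\bH(D)$. Since $|\kappa_i|=2$, the towers in Section \ref{sect:completion} are then eventually zero in each degree. If $A$ is bounded above, the image of $\kappa_i$ in the dg algebra $\bH(D)$ is nilpotent, which also implies completeness.
\end{proof}

This applies to singular cochain algebras over any field, and to de Rham and Dolbeault algebras. For the geometric categories modelled by these algebras in \cite[\S5]{GHLR}, the extended Hochschild complex thus computes the whole $B_\infty$-structure, including the dg Lie algebra.

\subsection{$\Z/2$-graded algebras}

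\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Here $I=\{u\}$ and all standard fields are separable over $\kk$. By Lemma \ref{lem:key}(1), $\chi_u$ acts on an $(L,c)$-product as $c$. So there are no nonzero morphisms in either direction between the generators with $c=0$, which lie in $\cT$, and those with $c\neq0$. As the generators are compact, $\cT$ is a direct factor of $\cD$. Hence $\Gamma C$ is a direct summand of $C$, and $\rho$ is surjective on cohomology by Proposition \ref{prop:cell}.

Let $k$ be algebraically closed, and identify $k$ with $\kk^2=ku$. The only standard field is $\kk$. Let $\cT_c$ be generated by the $(\kk,c)$-products, and let $\Gamma_c$ be the right adjoint of its inclusion. Generators with different $c$ are orthogonal, so Proposition \ref{prop:gen} gives $\cD=\prod_c\cT_c$ and $C\cong\bigoplus_c\Gamma_cC$.

Replacing $h$ by $h-c$ changes the curvature of $C$ by a scalar. It does not change bimodules, bicomodules or the functors $G$ and $\bH$. Nor does it change the $B_\infty$-algebra of normalized functions, since $f'_x(c)=0$. It replaces $\cT$ by $\cT_c$. By Propositions \ref{prop:rho} and \ref{prop:cell} we obtain strict $B_\infty$-morphisms $\rho_c\colon\HCe(A)\to\HC(\Tw(A,d,h-c))$, given by applying $\bH$ to $\Gamma_cC\to C$. Their product is a quasi-isomorphism because $\bH$ takes sums to products.
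\end{proof}

\begin{exmp}\label{ex:point}
Let $A=(\kk,0,u)$ in the periodic case. This is the algebra of \cite[Example 6.3(1)]{GHLR}, and all its twisted modules are contractible. Hence $\HC^{\mathrm{II}}(A)\simeq\HC(\Tw A)\simeq0$. On the other hand $\bar A=0$, so $\HCe(A)=\kk$ and $\cD$ is the derived category of $\kk$.

Thus \cite[Corollary 4.4]{GHLR}, and the bimodule Koszul duality of \cite[Theorem 3.26]{GHLR} on which it rests, do not hold as stated for $\Z/2$-gradings. Theorems \ref{thm:A} and \ref{thm:torsion} give the correct forms. In this example $\kappa_u=u$ is invertible, so the completion is zero.
\end{exmp}

\subsection{Inseparable extensions}

\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
By assumption there is a standard field $L=\kk[x]/(x^p-a_i)$, where $a_i$ belongs to the $p$-basis of $k$, or else $a_i=u$ and $p=2$. Put $R=L$ in the periodic case. Put $R=L[e]/(e^2)$ with $|e|=3$ in the $\Z$-graded case. Give $R$ the zero differential, let $D=R^*$, and let $A=\Omega D$ be the curved cobar construction \cite[\S6.1]{Po}. Its twisting cochain gives a morphism $D\to C$.

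As a graded algebra $A$ is free on $\bar D[-1]$, where $\bar D$ is the kernel of the counit. So the sequence
\[
0\to A\otimes\bar D[-1]\otimes A\to A\otimes A\to A\to0
\]
is exact. As in the proof of Proposition \ref{prop:G}, the surjection $GD\to A$ therefore has contractible kernel. It follows from that proposition that $D\to C$ is invertible in $\cD$. Hence $\HCe(A)\simeq\bH(D)=R\otimes A$, which has countable dimension over $k$.

By nonconilpotent Koszul duality \cite[\S3.6, \S6.7]{Po}, the functor $N\mapsto N\otimes A$ is an equivalence from the coderived category of dg $R$-modules to the homotopy category of graded-projective curved $A$-modules. The module $L$ is a compact generator of the former. So $\Tw A$ is Morita equivalent to the derived endomorphism algebra of $L$. In the periodic case this is $L$. In the $\Z$-graded case, the resolution of $L$ by copies of $R$ with differential $e$ shows that it is $L[t]$, with $|t|=-2$.

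We have $L\otimes L=L[y]/(y^p)$ with $y=x\otimes1-1\otimes x$. So the bimodule $L$ has a free resolution with one generator in each homological degree, whose maps are alternately $y$ and $y^{p-1}$. These maps become zero after applying $\Hom_{L\otimes L}(-,L)$. In the periodic case it follows that $\HH(L)$ is a product of infinitely many shifts of $L$.

In the $\Z$-graded case, tensor this resolution with the Koszul resolution of $k[t]$. The resulting complex for $\HH(L[t])$ again has zero differential. Its degree zero part contains $\prod_{j\geq0}Lt^j$, where the $j$-th factor comes from homological degree $2j$. In both cases $\HH(\Tw A)$ has uncountable dimension over $k$.
\end{proof}

The $\Z$-graded algebra in this proof is generated in degrees $1$ and $-2$. It is unbounded in both directions, as Theorem \ref{thm:B}(1) requires.

\begin{thebibliography}{GHLR}

\bibitem[AB]{AB} L.~Avramov and R.-O.~Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. 142 (2000).

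\bibitem[BIK]{BIK} D.~Benson, S.~Iyengar and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[BL]{BL} M.~Booth and A.~Lazarev, \emph{Global Koszul duality}, arXiv:2304.08409.

\bibitem[DG]{DG} W.~Dwyer and J.~Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. 124 (2002).

\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem[GHLR]{GHLR} A.~Guan, J.~Holstein, A.~Lazarev and K.~Rasmussen, \emph{Hochschild cohomology of the second kind: Koszul duality and Morita invariance}, arXiv:2312.16645. Statement numbers refer to the revised, four-author version.

\bibitem[GJ]{GJ} E.~Getzler and J.~Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

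\bibitem[GL]{GL} A.~Guan and A.~Lazarev, \emph{Koszul duality for compactly generated derived categories of second kind}, J. Noncommut. Geom. 15 (2021); arXiv:1909.11399.

\bibitem[GV]{GV} M.~Gerstenhaber and A.~Voronov, \emph{Homotopy $G$-algebras and moduli space operad}, Int. Math. Res. Not. (1995).

\bibitem[Ke]{Ke} B.~Keller, \emph{A remark on Hochschild cohomology and Koszul duality}, arXiv:1911.00965.

\bibitem[KV]{KV} D.~Kaliuzhnyi-Verbovetskyi and V.~Vinnikov, \emph{Foundations of free noncommutative function theory}, Math. Surveys Monogr. 199, Amer. Math. Soc., 2014.

\bibitem[Lo]{Lo} W.~Lowen, \emph{Hochschild cohomology, the characteristic morphism and derived deformations}, Compos. Math. 144 (2008); arXiv:0707.2602.

\bibitem[LV]{LV} W.~Lowen and M.~Van den Bergh, \emph{Hochschild cohomology of abelian categories and ringed spaces}, Adv. Math. 198 (2005).

\bibitem[Ne]{Ne} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. 25 (1992).

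\bibitem[Or]{Or} D.~Orlov, \emph{Finite-dimensional differential graded algebras and their geometric realizations}, Adv. Math. 366 (2020).

\bibitem[Po]{Po} L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011).

\bibitem[PP]{PP} A.~Polishchuk and L.~Positselski, \emph{Hochschild (co)homology of the second kind I}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem[Pr]{Pr} A.~Preygel, \emph{Thom--Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.

\bibitem[Sh]{Sh} J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra 12 (1969).

\bibitem[To]{To} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\bibitem[Wa]{Wa} M.~Walker, \emph{On the Hochschild homology of curved algebras}, with an appendix by B.~Briggs, arXiv:2408.13334.

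\end{thebibliography}

\end{document}
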